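\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\kk}{\mathsf k}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{{\it #1}}}
\allowdisplaybreaks

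\begin{document}

\title[Large perturbations of the Vlasov-Nordstr\"om-Fokker-Planck system]{Asymptotic stability and scattering for the Vlasov-Nordstr\"om-Fokker-Planck system under arbitrarily large perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vlasov-Nordstr\"om-Fokker-Planck system, large data, asymptotic stability, scattering}

\begin{abstract}
Chang, Liu and Yang proved that the spatially homogeneous solutions of the frictionless Vlasov-Nordstr\"om-Fokker-Planck system in $\R^3$ are stable under small perturbations. In their norm, every derivative of the distribution function carries a weight that decays exponentially in time.

We prove stability, uniformly in time, under perturbations of any size in the same class, which includes perturbations of infinite mass and energy. Our norm has no time weight on spatial derivatives. We also determine the asymptotics. The perturbation converges exponentially fast to a free wave and a solution of massless free transport, and the homogeneous solution is globally asymptotically stable.
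\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem}
Let $F(t,x,p)\ge0$, with $x,p\in\R^3$, be the distribution function of relativistic particles that diffuse in momentum and generate a scalar gravitational field $\phi(t,x)$. Put
\[
m=e^\phi,\qquad E=\sqrt{m^2+|p|^2},\qquad v=\frac pE,\qquad \si=\frac{m^2}E,\qquad a=\si\,(m^2\mathbf I+p\otimes p).
\]
The Vlasov-Nordstr\"om-Fokker-Planck (VNFP) system without friction is
\begin{equation}\label{vnfp}
\left\{\begin{aligned}
&\pa_tF+v\cdot\na_xF-\si\na_x\phi\cdot\na_pF=\na_p\cdot(a\na_pF),\\
&\Box\phi:=\pa_t^2\phi-\Delta_x\phi=-\mu,\qquad \mu=\int_{\R^3}\si F\,dp,\\
&(F,\phi,\pa_t\phi)|_{t=0}=(F_0,\phi_0,\phi_1).
\end{aligned}\right.
\end{equation}
We write
\[
\CH=\pa_t+v\cdot\na_x-\si\na_x\phi\cdot\na_p,\qquad L=\na_p\cdot(a\na_p\,\cdot\,),\qquad \CT=\CH-L.
\]
A bar marks the quantities attached to a spatially homogeneous solution,
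\begin{equation}\label{hom}
\pa_t\bar F=\bar L\bar F,\qquad \bar\phi''=-\bar\mu,\qquad (\bar F,\bar\phi,\bar\phi')|_{t=0}=(\bar F_{in},\phi_{in},\psi_{in}).
\end{equation}
Throughout the paper we fix $0<\de_1<\frac12<\de_2$, the weight $w=\jp^{\de_2}$, real numbers $\phi_{in},\psi_{in}$, and a profile with
\begin{equation}\label{bg}
0\le\bar F_{in}\not\equiv0,\qquad w\,\pa_p^\be\bar F_{in}\in L^2(\R^3)\quad\text{for }|\be|\le4.
\end{equation}
Then $\bar m\sim e^{-bt}$ for some $b>0$, and $\bar F(t)$ has a limit $\bar F_\infty$; see \cite{ACP} and Lemma \ref{Lhom}. Thus the diffusion dies out, while the velocity $v$ becomes singular at $p=0$.

The perturbation $f=F-\bar F$, $\Phi=\phi-\bar\phi$ solves
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\CT f=\CR:=\si\na_x\phi\cdot\na_p\bar F+\na_p\cdot\big((a-\bar a)\na_p\bar F\big),\\
&\Box\Phi=-(\mu-\bar\mu),\qquad (f,\Phi,\pa_t\Phi)|_{t=0}=(f_0,\Phi_0,\Phi_1).
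\end{aligned}\right.
\end{equation}
Chang, Liu and Yang \cite{CLY} solved \eqref{pert} for small data. Our purpose is to describe its solutions as $t\to\infty$ for data of any size.

\subsection{Main results}
Let $\Om=(\Om_0,\dots,\Om_3)$, where $\Om_0=p\cdot\na_p$ and $\Om_i=m\pa_{p_i}$, so that $a\na_pg\cdot\na_pg=\si|\Om g|^2$. Set
\[
W=E^{\de_1}+E^{\de_2},\qquad \pa^{\al,\be}=\bar m^{|\be|}\pa_x^\al\pa_p^\be,\qquad \CI=\{(\al,\be):|\al|+|\be|\le4,\ |\be|<4\}.
\]
With $\|\cdot\|$ the norm of $L^2(\R^6)$ and $\pa=(\pa_t,\na_x)$, the energy, the dissipation rate and the size of the data are
\begin{gather*}
\CE(t)=\sum_{\CI}\|W\pa^{\al,\be}f\|^2+\|\pa\Phi\|_{H^4}^2,\qquad
\CD(t)=\sum_{\CI}\|\sqrt\si\,W\Om\pa^{\al,\be}f\|^2,\\
\CE_0=\sum_{\CI}\|w\,\pa_x^\al\pa_p^\be f_0\|^2+\|\Phi_0\|_{H^5}^2+\|\Phi_1\|_{H^4}^2.
\end{gather*}
A \emph{solution} on $[0,T)$ is a pair $(f,\Phi)$ satisfying \eqref{pert} almost everywhere, with $\Phi\in C_tH^5\cap C_t^1H^4$, $\CE\in L^\infty_{loc}[0,T)$ and $\CD\in L^1_{loc}[0,T)$.

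\begin{theorem}\label{thm1}
For every $K>0$ there is a constant $C_K$ with the following property. If $F_0=\bar F_{in}+f_0\ge0$ and $\CE_0\le K$, then \eqref{pert} has a unique global solution. It satisfies $0\le F\le\|F_0\|_{L^\infty}$ and
\begin{equation}\label{main}
\CE(t)+\int_0^t\CD(s)\,ds\le C_K\,\CE_0\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{CLY} concerns the same class of perturbations, but requires $\CE_0$ to be small. Its energy has the factor $e^{(|\al|+3|\be|)\bar\phi}$ where ours has $e^{2|\be|\bar\phi}$, and a factor $e^{\bar\phi}$ on the fifth derivatives of $\Phi$. The additional term in its enhanced dissipation rate is at most $Ce^{-bt}\CE(t)$. Hence \eqref{main} contains the energy estimate of \cite{CLY}, and is stronger even for small data. Weighted bounds on four derivatives of $\bar F_{in}$, as in \eqref{bg}, are also required there \cite[Lemma 4.1]{CLY}.
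\end{remark}

\begin{remark}
The condition $\de_2>\frac12$ cannot be relaxed. For $\de_2=\frac12$ the class contains $f_0=h(x)\jp^{-2}/\log(2+|p|^2)$ with $0\le h\in C_c^\infty$, for which $\mu(0,x)=\infty$ wherever $h(x)>0$.
\end{remark}

The second theorem gives the asymptotics. We write $\hat p=p/|p|$.

\begin{theorem}\label{thm2}
Let $(f,\Phi)$ be as in Theorem \ref{thm1}, and let $0<\gamma<\de_2$ and $0\le s<4$.
\begin{enumerate}
\item[(i)] There are a solution $\Phi_+\in C_tH^5\cap C^1_tH^4$ of $\Box\Phi_+=0$ and a function $f_+(x,p)$ such that
\begin{gather}
\|(\Phi-\Phi_+)(t)\|_{H^5}+\|\pa_t(\Phi-\Phi_+)(t)\|_{H^4}\le C(1+t)e^{-2bt}\sqrt{\CE_0},\label{sc1}\\
\big\||p|^\gamma\big(f(t,x+t\hat p,p)-f_+(x,p)\big)\big\|_{L^2_pH^s_x}\le Ce^{-c_0t}\sqrt{\CE_0}.\label{sc2}
\end{gather}
Here $C=C(K,\gamma,s)$, and $c_0=c_0(\gamma,s)>0$ does not depend on $K$.
\item[(ii)] As $t\to\infty$,
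\[
\|\phi-\bar\phi\|_{W^{3,\infty}}+\|\pa_t(\phi-\bar\phi)\|_{W^{2,\infty}}+\sup_{x}\big\|\jp^\gamma\big(F(t,x,\cdot)-\bar F_\infty\big)\big\|_{L^2_p}\longrightarrow0.
\]
\item[(iii)] If $(f_0,\Phi_0,\Phi_1)$ has compact support in $x$, $f_0\in L^1$ and $\int f_0\,dxdp\ne0$, then $f_+\neq0$ and $\liminf_{t\to\infty}\|f(t)\|_{L^q(\R^6)}>0$ for every $1\le q\le\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The long time statement of \cite{CLY} is $\|e^{5\bar\phi}f\|_{L^\infty}\to0$, for $\de_2\ge\frac32$ and more regular data. By Theorem \ref{thm1}, $e^{5\bar\phi}$ may be replaced by any function of $t$ that tends to zero, without these extra assumptions. By (iii) it cannot be dropped, however small the data. The convergence in (ii) is caused by dispersion.
\end{remark}

\subsection{Related works}
The VNFP system was introduced by Alc\'antara and Calogero \cite{AC}. Alc\'antara, Calogero and Pankavich \cite{ACP} constructed its homogeneous solutions and showed that $\bar\phi\to-\infty$ linearly while $\bar F$ does not vanish. With friction and a background source, Duan, Liu and Yang \cite{DLY} obtained global solutions near equilibrium. The work closest to ours is \cite{CLY}. We take from it the perturbative formulation, the pair of weights $E^{\de_1},E^{\de_2}$, and the use of $\bar\phi'<0$ as a source of damping.

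For the collisionless Vlasov-Nordstr\"om system, Calogero and Rein \cite{CR} adapted the field representation of Glassey and Strauss \cite{GS}. Calogero \cite{C} then proved global existence for large compactly supported distributions, using the energy flux through light cones and a change of variables due to Pallard \cite{P}. That theorem gives no uniform bounds as $t\to\infty$. Asymptotics for small data near vacuum were obtained in \cite{FJS,Wang}. Steps 3 and 4 in the proof of Proposition \ref{P2} follow Calogero's scheme. His argument needs finite energy and bounded momentum support, and we have neither.

\subsection{Strategies of the proof}
\begin{itemize}
\item \underline{The sign of the source.} Since $\mu\ge0$, after any given time $\phi$ lies below the free wave with the same data at that time. Bounds on one long finite interval therefore force $m$ to decay exponentially. We prove the a priori estimates under hypotheses of this kind, with constants independent of the length of the interval. They are used twice: on bounded intervals, and then on $[0,\infty)$.

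\item \underline{Slowly decaying tails.} We split $F$ according to the initial momentum, and count the energy of a particle only above a multiple of its initial energy. In place of a support bound we use a supersolution whose momentum scale is $|p|^{1/2}$ in the radial direction, as dictated by the diffusion.

\item \underline{Slow particles.} Differentiating in $x$ produces $\na_xv\cdot\na_xf$. Where $|p|\sim m$, the coefficient has the size of $\na_x\phi$, which is at first only known to grow polynomially. We commute instead with vector fields that differentiate approximately at fixed $v$ for slow particles and at fixed $p$ for fast ones. This gives a uniform $H^3$ bound on $\pa\Phi$. Commutators modified in a different way appear in \cite{FJS}.

\item \underline{Damping without time weights.} The weight $W$ produces damping at the rate $bm^2/E^2$, which matches the size of $\pa_\phi v$. Strichartz's inequality shows that $\pa\Phi$ is small outside a set of times of bounded measure. This takes the place of the smallness of the data.
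\end{itemize}

\noindent{\it Notations.} All constants may depend on $\de_1,\de_2$ and the homogeneous solution. We write $\na=\na_x$, $\jp=(1+|p|^2)^{1/2}$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^6)$, and
\[
N_k(t)=\sup_{s\le t}\|\pa\Phi(s)\|_{H^k},\qquad\text{so that}\qquad\|\Phi(t)\|_{H^{k+1}}\le\sqrt{\CE_0}+C(1+t)N_k(t).
\]
We put $P_0=1$. For $j\ge1$, $P_j$ denotes a linear combination of products $\na^{i_1}\pa\phi\cdots\na^{i_n}\pa\phi$ with $\sum(i_l+1)=j$, the product $(\pa_t\phi)^j$ being excluded. In estimates, a finite sum over such expressions is understood. A subscript $<k$ means summation over the orders $0,\dots,k-1$. Finally $\zeta_r(p)=\zeta(p/r)$, where $\zeta\in C_c^\infty(\{|p|<2\};[0,1])$ equals $1$ for $|p|\le1$.

Theorem \ref{thm1} is proved in Section \ref{S2} and Theorem \ref{thm2} in Section \ref{S3}. The Appendix, which does not depend on the results of those sections, contains the facts we use about $\CT$, $\CR$ and the homogeneous solution.

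\section{Global stability of the VNFP system}\label{S2}
We prove three a priori estimates and then combine them with local existence.

\subsection{Weighted energy estimates}
In this subsection the field is given, so the equation for $f$ is linear.

\begin{proposition}\label{P1}
Let $\CE_0\le K$. Let $\Phi$ be given on $[0,T]$, with $\Phi(0)=\Phi_0$, $N_4(T)<\infty$ and
\begin{equation}\label{H1}
N_3(T)+\int_0^T\theta(t)^4dt\le B,\qquad\theta(t):=\|\pa\Phi(t)\|_{W^{1,\infty}}.
\end{equation}
Then the problem $\CT f=\CR$, $f(0)=f_0$ has a unique solution, and
\begin{gather}
\CE(t)+\int_0^t\CD\,ds\le C\big(\CE_0+N_4(t)^2\big),\label{lin1}\\
\|(\mu-\bar\mu)(t)\|_{H^4}\le C(1+t)e^{-2bt}\big(\sqrt{\CE_0}+N_4(t)\big),\label{lin2}
\end{gather}
where $C=C(K,B)$ is independent of $T$. Existence, uniqueness and \eqref{lin1} also hold with $\CR$ replaced by $0$.
\end{proposition}

\begin{proof}
Keeping $\bar\phi$ fixed, approximate $\Phi(t,\cdot)$, $f_0$ and $\bar F_{in}$ by Schwartz functions. By Lemma \ref{Llin}(c), $\bar F$ and $f$ are then Schwartz functions. It suffices to prove the estimates in this case. Existence then follows by weak compactness, and uniqueness from Lemma \ref{Llin}(a).

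Since $\|\Phi\|_{L^\infty}\le C\|\na\Phi\|_{H^1}\le C$, the quantities $m,E,\si,W,|\Om g|$ are comparable to their barred versions. So Sobolev inequalities in $x$ can be applied at fixed $p$ inside the weighted norms. We have $\theta\le C$, and by Lemma \ref{Lcalc}(d),
\begin{equation}\label{Pj}
\|P_1\|_{L^\infty}+\|P_2\|_{L^\infty}\le C\theta,\qquad\|P_3\|_{L^2\cap L^6}+\|P_4\|_{L^2}\le C,\qquad\|P_5\|_{L^2}\le CN_4.
\end{equation}

\step{Step 1. The damping.}
Put $W_\be=W$ for $|\be|<4$, and $W_\be=\min(t,1)^{1/2}\jp^{-1/2}W$ for $|\be|=4$. For $g=\pa^{\al,\be}f$ let
\[
\CK_{\al,\be}=\Big\|\frac mEW_\be g\Big\|^2+|\be|\,\|W_\be g\|^2.
\]
For $0\le k\le4$ and a small $\kappa>0$, define, with sums over $|\al|+|\be|=k$,
\[
Y_k=\sum\kappa^{|\be|}\|W_\be g\|^2,\qquad\CD_k=\sum\kappa^{|\be|}\|\sqrt\si\,W_\be\Om g\|^2,\qquad\CK_k=\sum\kappa^{|\be|}\CK_{\al,\be}.
\]
For $|\be|=4$ and $t\le1$ we have
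\begin{equation}\label{four}
\|\jp^{-1/2}W\pa^{0,\be}f\|^2\le C\CD_3.
\end{equation}
The function $g$ solves $\CT g=|\be|\bar\phi'g+I_1+I_2+I_3+\pa^{\al,\be}\CR$, where
\[
I_1=-[\pa^{\al,\be},v]\cdot\na f,\qquad I_2=[\pa^{\al,\be},\si\na\phi]\cdot\na_pf,\qquad I_3=\na_p\cdot([\pa^{\al,\be},a]\na_pf).
\]
Since $\CH E=\si\pa_t\phi$,
\[
\CH\log W=\frac{EW'(E)}{W}\,\frac{m^2}{E^2}\,\pa_t\phi,\qquad\de_1\le\frac{EW'}W\le\de_2,\qquad\pa_t\phi\le-b+C\bar m+\theta.
\]
Also $|\CH\log\jp|\le C\bar m$. Apply Lemma \ref{Llin}(b), using \eqref{four} for the derivative of $\min(t,1)$. This gives
\begin{equation}\label{Yk}
Y_k'+\CD_k+2b\de_1\CK_k\le C\bar mY_k+C\theta\CK_k+C\CD_{<k}+2\sum\kappa^{|\be|}\langle W_\be^2g,I_1+I_2+I_3+\pa^{\al,\be}\CR\rangle.
\end{equation}

\step{Step 2. The commutators.}
Let $(\al',\be')\neq0$ count the derivatives that fall on the coefficient. By Lemma \ref{Lcalc}(a),
\[
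|\pa^{0,\be'}v|\le C\frac mE,\qquad|\pa^{\al',\be'}v|\le C|P_{|\al'|}|\frac{m^2}{E^2}\quad(\al'\ne0),\qquad|\pa^{\al',\be'}(\si\na\phi)|\le C|P_{|\al'|+1}|\frac mE.
\]
A term of $I_1$ with $\al'=0$ occurs only if $\be\ne0$. Its contribution to \eqref{Yk} is at most $C\kappa^{|\be|}\CK_{\al,\be}^{1/2}\CK_{\al+e_i,\be-\be'}^{1/2}$, with $C$ independent of $\kappa$. These terms add up to at most $C\sqrt\kappa(\CK_k+\CK_{<k})$. We fix $\kappa$ so that $C\sqrt\kappa\le b\de_1$.

Every other term of $I_1$ or $I_2$ contributes at most $C\CK_k^{1/2}\|P_jh\|$ with $1\le j\le k+1$. Here either $h=\frac mEW\pa^{\al'',\be''}f$, or $h=W\pa^{\al'',\be''}f$ and $\be''\neq0$. In both cases $|\al''|+|\be''|\le\min(k,k+2-j)$. Suppose first that $|\be''|<4$. We use \eqref{Pj}, together with $\|h\|_{L^3_x}^2\le C\|h\|_{L^2_x}\|h\|_{H^1_x}$ for $j=3$ and $\|h\|_{L^\infty_x}^2\le C\|h\|_{H^1_x}\|h\|_{H^2_x}$ for $j=4,5$. The result is
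\[
\|P_jh\|\le C\begin{cases}\theta\,(\CK_k+\CK_{<k})^{1/2},&j=1,2,\\ \CK_{<k}^{1/4}(\CK_k+\CK_{<k})^{1/4},&j=3,4,\\ N_4\,\CK_{<k}^{1/2},&j=5\ (\text{so }k=4).\end{cases}
\]
If $|\be''|=4$, the term comes from $I_2$, and $k=4$, $j\le2$, $\be\neq0$. We then attach the factor $m/E\le C\jp^{-1}$ to $h$ rather than to $g$. By \eqref{four}, the contribution is at most $C\theta\CK_4^{1/2}(\CK_4+\CD_3)^{1/2}$.

In $I_3$ we integrate by parts and use Lemma \ref{Lcalc}(b). Each term contributes at most
\[
C(\CD_k+\bar mY_k)^{1/2}\,\|P_j\sqrt\si\,W\Om\pa^{\al'',\be''}f\|,\qquad0\le j\le k,\quad|\al''|+|\be''|\le k-\max(j,1).
\]
The last norm is at most $C\CD_{<k}^{1/2}$. To see this, put $P_j$ in $L^\infty$ if $j\le2$; otherwise put $P_j$ in $L^2$ and use $H^2_x\subset L^\infty_x$. By Lemma \ref{LR}, the source contributes at most $C\lambda\|\Phi\|_{H^{k+1}}(\CD_k+\bar m^{1/4}Y_k)^{1/2}$, where $\lambda(t)$ is defined in Lemma \ref{Lhom}.

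\step{Step 3. Conclusion.}
Use Young's inequality, $\CK_k\le CY_k$, and $\theta\le\tau+\tau^{-3}\theta^4$ with $\tau$ small. We obtain
\[
Y_k'+c(\CD_k+\CK_k)\le C(\bar m^{1/4}+\theta^4)Y_k+C(1+N_k^2)(\CD_{<k}+\CK_{<k})+C(1+t)^2\lambda^2(\CE_0+N_k^2).
\]
The functions $\bar m^{1/4}$, $\theta^4$ and $(1+t)^2\lambda^2$ have bounded integrals. Gr\"onwall's inequality and induction on $k$ give
\[
Y_k(t)+\int_0^t(\CD_k+\CK_k)\,ds\le C(\CE_0+N_k(t)^2).
\]
In the induction we use that $\CE_0+N_{k-1}^2\le C$. This proves \eqref{lin1}.

Finally, $\int E^{-2}W^{-2}dp\le C$ because $\de_1<\frac12<\de_2$. Writing $\mu-\bar\mu=\int\si f\,dp+\int(\si-\bar\si)\bar F\,dp$ and using \eqref{Pj}, we get $\|\mu-\bar\mu\|_{H^4}\le C\bar m^2(\sqrt{\CE}+\|\Phi\|_{H^4})$. This gives \eqref{lin2}.
\end{proof}

\subsection{Pointwise estimates}
In this subsection and the next, $(f,\Phi)$ is a solution on $[0,T)$ with $F_0\ge0$ and $\CE_0\le K$. Lemma \ref{Llin}(a) gives $0\le F\le\|F_0\|_{L^\infty}\le C_K$. By Theorem \ref{loc} below, whose proof does not use these two subsections, there is $t_0\in(0,1)$ with
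\begin{equation}\label{t0}
\sup_{t\le t_0}\big(\CE(t)+\|\mu-\bar\mu\|_{H^4}\big)+\CD(t_0)+\lambda(t_0)\le C_K.
\end{equation}
We may assume $T>t_0$.

\begin{proposition}\label{P2}
Assume that $m\le Be^{-bt/2}$ on $[0,T)\times\R^3$. Then there are a constant $C=C(K,B)$, independent of $T$, and a function $G(p)>0$ with
\[
\|G\|_{L^\infty}+\|wG\|_{L^2}+\|\na_p\log G\|_{L^\infty}\le C,
\]
such that for $t_0\le t<T$,
\[
F(t,x,p)\le G(p),\qquad\mu(t,x)\le Ce^{-bt},\qquad|\pa\phi(t,x)|\le C(1+t)^2.
\]
\end{proposition}

\begin{proof}
If $\CT F=0$ and $\varphi=\varphi(\phi,p)$, then
\begin{equation}\label{mom}
\pa_t\int\varphi F\,dp+\na\cdot\int v\varphi F\,dp=\int(\CH\varphi+L\varphi)F\,dp.
\end{equation}
Given $(t,x)$, we write $[h](z)=h(t-|z|,x+z)$ and $\om=z/|z|$. Thus $\na_z[h]=[\na h]-\om[\pa_th]$.

\step{Step 1. Local energy of the field.}
We claim that for $x\in\R^3$, $t<T$ and $R\ge t$,
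\begin{equation}\label{flux}
\int_{|z|\le R-t}|\pa\phi(t,x+z)|^2dz\le C(1+R)^3,\qquad\int_{|z|\le t}|\na_z[\phi]|^2dz\le C(1+t)^3.
\end{equation}
Let $F_{(j)}\ge0$, $j\ge0$, solve $\CT F_{(j)}=0$ with data $\zeta_{R+1}(y-x)(\zeta_{2^j}-\zeta_{2^{j-1}})(p)F_0(y,p)$, where $\zeta_{2^{-1}}$ is read as $0$. These solutions exist on $[0,t]$ by Proposition \ref{P1}, which applies to them with any $\de_2$. By Lemma \ref{Llin},
\[
\|F_{(j)}(s)\|\le\|F_{(j)}(0)\|\le C(1+R)^{3/2}2^{-j\de_2}.
\]
The same lemma shows that $\sum wF_{(j)}$ converges in $L^\infty(0,t;L^2)$, and that $\sum F_{(j)}=F$ in the cone $|y-x|\le R-s$.

Choose $\Gamma\in C^2(\R)$ with $0\le\Gamma'\le1$, $\Gamma=0$ on $(-\infty,1]$, $\Gamma(u)=(u-1)^4$ for $u$ slightly larger than $1$, and $\Gamma'=1$ on $[2,\infty)$. Put $R_j=(B+2)2^j$ and $\Gamma_j=R_j\Gamma(E/R_j)$. Then $\Gamma_jF_{(j)}=0$ at time $0$. With $u=E/R_j$, we have $\CH\Gamma_j=\Gamma'(u)\si\pa_t\phi$, and by Lemma \ref{Lcalc}(c),
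\[
L\Gamma_j\le m^2\big(3\Gamma'(u)+u|\Gamma''(u)|\big)\le Cm^2\Gamma_j+C\si\mathbf 1_{E\le2R_j}.
\]
For $1\le u\le2$ we used $(u-1)^2\le R_j(u-1)^4+R_j^{-1}$. Let
\[
\mathsf e=\frac12|\pa\phi|^2+\sum_{j\le J}\int\Gamma_jF_{(j)}dp,\qquad\mathsf j=-\pa_t\phi\,\na\phi+\sum_{j\le J}\int v\Gamma_jF_{(j)}dp.
\]
In the cone, \eqref{mom} and the wave equation give
\[
\pa_t\mathsf e+\na\cdot\mathsf j\le Cm^2\mathsf e+C(1+|\pa_t\phi|)\mu_*+|\pa_t\phi|\sum_{j>J}\int\si F_{(j)}dp,\qquad\mu_*=\sum_j\int_{E\le2R_j}\si F_{(j)}dp.
\]
The sum over $j>J$ tends to $0$ in $L^\infty(0,t;L^2_x)$ as $J\to\infty$. Since $\de_2>\frac12$,
\[
\|\mu_*(s)\|_{L^2}\le Ce^{-bs}\sum_jR_j^{1/2}\|F_{(j)}(s)\|\le Ce^{-bs}(1+R)^{3/2}.
\]
On the lateral boundary, $\mathsf e+\mathsf j\cdot\om\ge\frac12|\na\phi-\om\pa_t\phi|^2$. Integrate over the cone, apply Gr\"onwall's inequality and let $J\to\infty$. This yields \eqref{flux}, the second bound being the case $R=t$.

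\step{Step 2. A supersolution.}
For $t_0\le t<T$ define
\[
A(t,x)=\sup_X\int_{t_0}^t(m^2|\na\phi|)(s,X(s))\,ds,\qquad Q(t)=4+\sup_{t_0\le s\le t}\|A(s)\|_{L^\infty},
\]
where $X$ runs over the $1$-Lipschitz curves with $X(t)=x$. The integrand is bounded, and Lipschitz in $x$, on compact time intervals. Translating and extending curves shows that $A$ is locally Lipschitz, and that almost everywhere
\begin{equation}\label{HJ}
\pa_tA+u\cdot\na A\ge m^2|\na\phi|\qquad\text{for all }|u|\le1.
\end{equation}

We first record the radial regularity of $F(t_0)$. By \eqref{t0} and $H^2_x\subset L^\infty_x$, the function
\[
H(q)=\sup_x\sum_{|\be|\le2}\big(|\pa_p^\be F|^2+\langle q\rangle^{-1}|\Om_0\pa_p^\be F|^2\big)(t_0,x,q)
\]
satisfies $\int w^2H\,dq\le C$. For $|p|\ge4$, apply the embedding $H^2\subset L^\infty$ on the unit ball around $p$. Then apply the one-dimensional Sobolev inequality on radial segments of length $1+|p|^{1/2}$. This gives
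\begin{equation}\label{cell}
F(t_0,x,p)^2\le\frac C{|p|^{1/2}}\int_{\mathcal C_p}H\,dq,\qquad\mathcal C_p=\Big\{q:-1\le|q|-|p|\le|p|^{1/2},\ |\hat q-\hat p|\le\frac2{|p|}\Big\}.
\end{equation}

Fix $t$, and put $r=Q(t)^{1/2}\ge2$ and $n=\de_2+3$. For $|q|\ge r$, let $S_q$ be the symmetric matrix that equals $(r^2+|q|)^{-1/2}$ on $\R q$ and $r^{-1}$ on $q^\perp$. Define
\begin{gather*}
\Theta_q(p)=\big(1+|S_q(p-q)|^2\big)^{-n},\qquad\psi_1(p)=\int_{|q|\ge r}\Theta_q(p)\frac{H(q)}{|q|^{1/2}}\,dq,\\
\psi_0(p)=(1+|p|^2/r^2)^{-n},\qquad\psi=\psi_0+(1-\zeta_r)\psi_1.
\end{gather*}
The constants below do not depend on $r$. If $|p|\ge2r$ and $q\in\mathcal C_p$, then $|q|\ge r$ and $\Theta_q(p)\ge c$. If $|p|\le2r$, then $\psi_0\ge c$. So \eqref{cell} implies $F(t_0)^2\le C\psi$. Clearly $\psi_1\le C$. With $y=S_q(p-q)$, we have $\jp\le C|q|\langle y\rangle$ and $\det S_q^{-1}\le Cr^3|q|^{1/2}$. Therefore
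\begin{equation}\label{psi1}
\int w^2\psi_1\,dp\le Cr^3.
\end{equation}

The derivative of $\Theta_q$ of order $i\le2$ in a fixed direction $\xi$ is bounded by $C(|S_q\xi|/\langle y\rangle)^i\Theta_q$. We always have $|S_q\xi|\le|\xi|/r$. Moreover $|S_qp|\le|y|+|S_qq|\le C\jp^{1/2}\langle y\rangle$. Indeed $|S_qq|\le|q|^{1/2}$, and $|S_qq|\le2|y|$ when $|p|\le|q|/2$. Since $\psi_1\le C\psi_0$ on the support of $\na_p\zeta_r$, it follows that
\[
|\na_p\psi|\le C\min\Big(\frac{|p|}{r^2},1\Big)\psi,\qquad|\na_p^2\psi|+|p\cdot\na_p\psi|+|p_ip_j\pa_{p_i}\pa_{p_j}\psi|\le C\jp\psi.
\]
Hence $|\CH\psi|\le Cr^{-2}m^2|\na\phi|\psi$ and $|L\psi|\le C\si\jp\psi\le Cm\psi$. By \eqref{HJ}, for $C_1$ large the function
\[
\Psi(s,x,p)=C_1\exp\Big(\frac{C_1A(s,x)}{r^2}+C_1\int_{t_0}^se^{-b\tau/2}d\tau\Big)\psi(p)
\]
satisfies $\CT\Psi\ge0$ and $\Psi(t_0)\ge F(t_0)^2$. By concavity, $\CT\sqrt\Psi\ge0$. Lemma \ref{Llin}(a) gives $F\le\sqrt\Psi$. As $A\le r^2$ up to time $t$, we conclude with \eqref{psi1} that
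\begin{equation}\label{env}
F(s,x,p)\le C\sqrt{\psi(p)},\qquad\mu(s,x)\le Ce^{-bs}(r^2+r^{3/2})\le Ce^{-bs}Q(t)\qquad(t_0\le s\le t).
\end{equation}

\step{Step 3. Representation of $\pa\phi$.}
For $\om\in\mathbb S^2$ let $\ell=E+p\cdot\om$ and $\kk=m^2/\ell=\si/(1+v\cdot\om)$. Since $\ell\ge\frac\si2+|p|(1+\hat p\cdot\om)$,
\[
\frac\si2\le\kk\le C\kk_*,\qquad\kk_*:=\frac{\jp}{1+|p|^2(1+\hat p\cdot\om)},\qquad\int_{\mathbb S^2}\kk_*\,d\om\le C\frac{\log(2+|p|)}{\jp}.
\]
Set $\rho(\om)=\int\kk_*\sqrt\psi\,dp$, so that $\int\kk F\,dp\le C\rho(\om)$ on $[t_0,t]$. Schur's test on each sphere $|p|=u$ and Minkowski's inequality give
\begin{equation}\label{rho}
\|\rho\|_{L^2(\mathbb S^2)}\le C\int_0^\infty u\log(2+u)\big\|\sqrt{\psi(u\,\cdot)}\big\|_{L^2(\mathbb S^2)}du\le C(r^2\log r+r^{3/2})\le CQ(t)\log Q(t).
\end{equation}
For the part $\psi_1$ we used the Cauchy-Schwarz inequality, \eqref{psi1} and $\de_2>\frac12$.

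For fixed $\om$ we have $\CH\ell=\si(\pa_t\phi-\om\cdot\na\phi)$. With Lemma \ref{Lcalc}(c), this gives
\[
\CH\kk=2\si\pa_t\phi+\kk\Big(2v+\frac\si\ell\om\Big)\cdot(\na\phi-\om\pa_t\phi),\qquad L\kk=-\si\kk,\qquad|\Om\kk|=\kk.
\]
Take $\varphi=\kk$ in \eqref{mom}, and then put $\om=z/|z|$. We find
\begin{equation}\label{rep}
\begin{split}
[\pa_t\mu]={}&2[\mu\pa_t\phi]-\na_z\cdot\Big[\int v\kk F\,dp\Big]+\na_z[\phi]\cdot\Big[\int\Big(2v+\frac\si\ell\om\Big)\kk F\,dp\Big]\\
&-\Big[\int\Big(\si+\frac{|p\times\om|^2}{|z|E\ell}\Big)\kk F\,dp\Big],
\end{split}
\end{equation}
where the last fraction comes from differentiating $\om(z)$. Here $\si/\ell\le2$ and $|p\times\om|^2\le2E\ell$. Also $[\na\mu]=\na_z[\mu]+\om[\pa_t\mu]$.

Let $\Box^{-1}h=\frac1{4\pi}\int_{|z|\le t-t_0}[h]\,\frac{dz}{|z|}$. The function $\phi+\Box^{-1}\mu$ is a free wave, whose first derivatives are bounded because of \eqref{t0}. Differentiate $\Box^{-1}\mu$, insert \eqref{rep}, and integrate by parts in the terms $\na_z[\mu]$ and $\na_z\cdot[\int v\kk F\,dp]$. The terms on $|z|=t-t_0$ are at most $Ct\|\rho\|_{L^1}$. With $U=\Box^{-1}(\mu|\pa_t\phi|)$ we get
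\[
|\pa\phi(t,x)|\le C+Ct\|\rho\|_{L^1}+C\int_{|z|\le t-t_0}\rho(\om)\Big(\frac1{|z|^2}+\frac{1+|\na_z[\phi]|}{|z|}\Big)dz+CU(t,x).
\]
To justify this at large momenta, use $\zeta_R\kk$ in place of $\kk$, and $\mu_R=\int\zeta_R\si F\,dp$ in place of $\mu$. These moments are $C^1$ in $(t,x)$. On $[t_0,t]$ the additional terms in $(\CH+L)(\zeta_R\kk)$ are $O(\kk/R)$. Moreover $\pa\Box^{-1}\mu_R\to\pa\Box^{-1}\mu$ uniformly, since $\mu_R\to\mu$ in $L^1_t(\R\oplus H^4)$. So we may let $R\to\infty$.

The Cauchy-Schwarz inequality, \eqref{flux} and \eqref{rho} now yield
\begin{equation}\label{dphi}
|\pa\phi(t,x)|\le C(1+t)^2Q(t)\log Q(t)+CU(t,x).
\end{equation}

\step{Step 4. The bound on $Q$.}
Let $\Pi(t)$ denote any expression $C(1+t)^N$ with $N$ an absolute constant. Put $h=\mu|\pa_t\phi|$. Let $t_0\le s\le t$, and let $\mathcal B$ be a ball of radius $2t$. By \eqref{flux} and \eqref{env}, $\|h(s)\|_{L^2(2\mathcal B)}\le\Pi(t)Q(s)$. Finite speed of propagation, the energy inequality and $\dot H^1\subset L^6$ give $\|U(s)\|_{L^6(\mathcal B)}\le\Pi(t)Q(s)$. By \eqref{dphi}, $\|h(s)\|_{L^6(\mathcal B)}\le\Pi(t)Q(s)^3$. Interpolating, we obtain
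\begin{equation}\label{hnu}
\|h(s)\|_{L^\nu(\mathcal B)}\le\Pi(t)Q(s),\qquad\nu=2+\frac1{\log Q(s)}\in(2,3).
\end{equation}

By approximation, it suffices in the definition of $A$ to consider $C^1$ curves with $|\dot X|<1$. For such a curve, consider the map
\[
(s,t)\times\mathbb S^2\ni(\tau,\om)\longmapsto y=X(\tau)+(\tau-s)\om.
\]
It is injective, because $\tau-|y-X(\tau)|$ increases strictly with $\tau$ for fixed $y$. Its Jacobian is $(\tau-s)^2(1+\dot X\cdot\om)$, and its image lies in a ball $\mathcal B$ as above. By H\"older's inequality,
\begin{align*}
\int_s^t\!\int_{\mathbb S^2}(\tau-s)h(s,y)\,d\om d\tau&\le\|h(s)\|_{L^\nu(\mathcal B)}\Big(\int_s^t\!\int_{\mathbb S^2}(\tau-s)^{\frac{\nu-2}{\nu-1}}(1+\dot X\cdot\om)^{-\frac1{\nu-1}}d\om d\tau\Big)^{\frac{\nu-1}\nu}\\
&\le\frac{\Pi(t)}{\nu-2}\|h(s)\|_{L^\nu(\mathcal B)}.
\end{align*}
The integral of the left side over $s\in(t_0,t)$ equals $4\pi\int_{t_0}^tU(\tau,X(\tau))d\tau$. So \eqref{dphi} and \eqref{hnu} imply
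\[
\int_{t_0}^t|\pa\phi(\tau,X(\tau))|\,d\tau\le\Pi(t)\int_{t_0}^tQ\log Q\,ds.
\]
We apply this on $[t_0,\min(t,t')]$ and use $m(\tau,\cdot)^2\le B^2b\int_\tau^\infty e^{-bt'}dt'$. It follows that
\[
Q(t)\le4+\int_{t_0}^\infty e^{-bt'}\Pi(t')\int_{t_0}^{\min(t,t')}Q\log Q\,ds\,dt'\le4+C\int_{t_0}^te^{-bs/2}Q\log Q\,ds.
\]
Hence $Q\le C$ on $[t_0,T)$. Step 2 with $r^2=\sup Q$ provides $G=C\sqrt\psi$ and the bound on $\mu$. Finally, \eqref{dphi} becomes
\[
\|\pa\phi(t)\|_{L^\infty}\le C(1+t)^2+Ct\int_{t_0}^te^{-bs}\|\pa\phi(s)\|_{L^\infty}ds.
\]
Gr\"onwall's inequality for $(1+t)^{-2}\|\pa\phi(t)\|_{L^\infty}$ completes the proof.
\end{proof}

\subsection{Uniform energy estimates for the field}
We now improve the polynomial bound on $\pa\phi$ to the uniform bound \eqref{H1}.

\begin{proposition}\label{P3}
There is $\eps\in(0,b/2)$, depending only on $b$, with the following property. If $|\Phi|\le B+\eps t$ on $[0,T)\times\R^3$, then
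\[
\sup_{t<T}N_3(t)+\int_0^T\|\pa\Phi\|_{W^{1,\infty}}^4dt\le C(K,B),
\]
with a constant independent of $T$.
\end{proposition}

\begin{proof}
Write $\eps=\eta b$, where $\eta\in(0,\frac12)$ will be fixed in Step 4. The notation $X\lessapprox Y$ means $X\le Ce^{C_0\eps t}Y$, with $C=C(K,B,\eta)$ and an \emph{absolute} constant $C_0$. Proposition \ref{P2} applies, so on $[t_0,T)$
\[
1+t+e^{|\Phi|}+m^{-\eta}+|\pa\phi|\lessapprox1.
\]
Letting $|x|\to\infty$ in $F\le G$ gives $\bar F\le G$. Hence $|f|\le G$.

\step{Step 1. Modified derivatives.}
Let
\[
\chi=\frac{m^{1-\eta}}{m^{1-\eta}+E}=m^{-\eta}\frac mE(1-\chi),\qquad Z=\chi\Om_0,\qquad D_0=\pa_t+\pa_t\phi\,Z,\qquad D_i=\pa_{x_i}+\pa_{x_i}\phi\,Z,
\]
and $D=(D_1,D_2,D_3)$. The operators $D_0,\dots,D_3$ commute. On functions of $(\phi,p)$, $D_i$ acts as $\pa_{x_i}\phi\,(\pa_\phi+Z)$. The reason for this choice is the gain of $m^\eta$ in
\[
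(\pa_\phi+Z)v=-(1-\chi)\frac{m^2}{E^2}v=-m^\eta\frac mE\chi v.
\]
We have
\[
\CT=D_0+v\cdot D-\pa_t\phi\,Z-\na\phi\cdot(vZ+\si\na_p)-\si\Big(\sum_{l=0}^3\Om_l^2+2\Om_0\Big).
\]
Let $|\al|=k\le3$, and let $\CS$ be the algebra of bounded symbols in Lemma \ref{Lcalc}. By part (a) of that lemma and Leibniz's rule, $[\CT,D^\al]f$ is a sum of the following terms, with $1\le j\le k$, $c\in\CS$ and $\iota\in\{0,1\}$:
\[
J_1=P_j\,c\,m^\eta\frac mED^{k-j+1}f,\qquad J_2=P_{j+1}\,c\,m^{-\iota\eta}\frac mE\Om_lD^{k-j}f,\qquad J_3=P_j\,c\,\si\,\Om_{l'}^\iota\Om_lD^{k-j}f.
\]
Since $Z=m^{-\eta}(1-\chi)\sum_iv_i\Om_i$, we also have
\begin{equation}\label{Dexp}
D^\al=\sum_{|\al'|+|\be|\le k}P_{k-|\al'|}\,c\,m^{-\eta|\be|}e^{|\be|\Phi}\,\pa^{\al',\be},\qquad c\in\CS.
\end{equation}
Put $\tilde Y_k=\|wD^kf\|^2$ and $\tilde\CD_k=\|\sqrt\si\,w\Om D^kf\|^2$. By \eqref{Dexp}, $\tilde Y_k(t_0)\le C$, and $D^\al f$ is regular enough for Lemma \ref{Llin}(b).

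\step{Step 2. Interpolation.}
Fix $t$. Let $p(x,q)$ be the value at $\phi=\phi(t,x)$ of the solution of
\[
\frac{dp}{d\phi}=\chi(\phi,p)\,p,\qquad p|_{\phi=\bar\phi(t)}=q.
\]
In the coordinates $(x,q)$, $D_i$ is simply $\pa_{x_i}$. Since $|\chi p|\le m^{1-\eta}$, we have $|p-q|\le C$. So $w(p)\sim w(q)$ and $|f|\le CG(q)$. Moreover $|\na_p\cdot(\chi p)|\le4$ and $|(\pa_\phi+Z)\log E|\le1$. Hence the Jacobian $dp/dq$, the ratios $E/\bar E(q)$ and $\si/\bar\si(q)$, and their inverses are all $\lessapprox1$.

Let $1\le j\le k$. The Gagliardo-Nirenberg inequality at fixed $q$ and Lemma \ref{Lcalc}(d) give
\[
\|D^{k-j}f\|_{L_x^{2k/(k-j)}}\le CG(q)^{j/k}\|D^kf\|_{L^2_x}^{1-j/k},\qquad\|P_j\|_{L^{2k/j}}+\|P_{j+1}\|_{L^{2k/j}}\lessapprox N_k^{j/k}.
\]
Since $k/j\le3$, we have $\int(1+\bar E^{-k/j})w^2G^2dq\le C(1+t)$. H\"older's inequality, first in $x$ and then in $q$, yields
\begin{equation}\label{GN}
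\big\|w(1+E^{-1/2})(|P_j|+|P_{j+1}|)D^{k-j}f\big\|^2\lessapprox N_k^{2j/k}\,\tilde Y_k^{1-j/k}.
\end{equation}
We also claim that
\begin{equation}\label{GN2}
\|\sqrt\si\,wP_j\Om D^{k-j}f\|^2\lessapprox(1+N_k^2)\tilde\CD_{<k}.
\end{equation}
For $j=1$ this holds because $|P_1|\lessapprox1$. For $j\ge2$, Lemma \ref{Lcalc}(d) with $s=2k/3\ge k-1$ gives $\|P_j\|_{L^3}\lessapprox N_k^{2/3}$. We combine this with $\|h\|_{L^6_x}\le C\|Dh\|_{L^2_x}$ at fixed $q$, and with $|D\Om g|\le|\Om Dg|+C|\na\phi||\Om g|$.

\step{Step 3. The energy inequality.}
Apply Lemma \ref{Llin}(b) to $g=D^\al f$ with the weight $w$, for which $|\CH\log w|\le Cm|\na\phi|$. The terms $J_1$ with $j=1$ contribute at most $C\|m^\eta\na\phi\|_{L^\infty}\tilde Y_k\le Ce^{-\eps t/4}\tilde Y_k$.

In $J_2$, and in $J_3$ with $\iota=1$, we integrate by parts once in $p$. Note that $m/E=\sqrt\si\,E^{-1/2}$. By \eqref{GN} and \eqref{GN2}, the terms $J_2$, $J_3$, and $J_1$ with $j\ge2$ contribute
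\[
\lessapprox\big(\tilde\CD_k+e^{-bt/2}\tilde Y_k\big)^{1/2}\Big(\sum_{j=1}^kN_k^{2j/k}\tilde Y_k^{1-j/k}+(1+N_k^2)\tilde\CD_{<k}\Big)^{1/2}.
\]
For the source we use \eqref{Dexp}, Lemma \ref{LR}, and $\|P_j\|_{L^2}\lessapprox N_k$ for $1\le j\le k+1$. This gives
\[
|\langle w^2g,D^\al\CR\rangle|\lessapprox\lambda\,(1+N_k)\big(\tilde\CD_k+e^{-bt/4}\tilde Y_k\big)^{1/2}.
\]
By Young's inequality, with the growing factors placed on the terms that contain neither $\tilde Y_k$ nor $\tilde\CD_k$,
\begin{equation}\label{tY}
\tilde Y_k'+\frac12\tilde\CD_k\le Ce^{-\eps t/4}\tilde Y_k+Ce^{C_0\eps t}(1+N_k^2)\big(1+\lambda^2+\tilde\CD_{<k}\big),\qquad0\le k\le3.
\end{equation}

\step{Step 4. Conclusion.}
We show by induction on $k\le3$ that $N_k\le C$ and $\int_{t_0}^t\tilde\CD_k\lessapprox1$. If this holds for lower orders, then \eqref{tY} gives
\[
\tilde Y_k(t)+\int_{t_0}^t\tilde\CD_k\,ds\lessapprox1+N_k(t)^2.
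\]
Next, $\pa_{x_i}\int h\,dp=\int\big(D_ih+\pa_{x_i}\phi\,(\na_p\cdot(\chi p))\,h\big)dp$ and $\int E^{-2}w^{-2}dp\le C$. Hence
\[
\Big|\na^k\int\si f\,dp\Big|\le Cm^2\sum_{j=0}^k|P_j|\,\|wD^{k-j}f\|_{L^2_p}.
\]
Also $\|\int(\si-\bar\si)\bar F\,dp\|_{H^k}\lessapprox e^{-2bt}(1+N_k)$. With \eqref{GN} we arrive at
\[
\|\mu-\bar\mu\|_{H^k}\le Ce^{(C_0\eta-2)bt}(1+N_k).
\]
Fix $\eta$ so that $C_0\eta\le1$ for $k=0,\dots,3$. The energy inequality for the wave equation gives $N_k(t)\le C+C\int_{t_0}^te^{-bs}(1+N_k)ds$. So $N_k\le C$, which completes the induction.

In particular $\Box\Phi$ is bounded in $L^1(0,T;H^3)$. Strichartz's inequality \cite{S} states that $\|e^{\pm it|\na|}h\|_{L^4(\R^{1+3})}\le C\|h\|_{\dot H^{1/2}}$. With Duhamel's formula, it bounds $\pa\Phi$ in $L^4(0,T;W^{2,4})\subset L^4(0,T;W^{1,\infty})$.
\end{proof}

\subsection{Local existence}

\begin{theorem}\label{loc}
If $\CE_0\le K$, then \eqref{pert} has a unique solution on an interval $[0,T_0]$, with $T_0=T_0(K)\in(0,1]$. On this interval $\CE$, $\|\mu-\bar\mu\|_{H^4}$ and $\int\CD\,dt$ are bounded by $C_K$. The same holds from any initial time, uniformly for initial times in a bounded set. If the data vanish for $|x|\ge R$, then $(f,\Phi)$ vanishes for $|x|\ge R+t$.
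\end{theorem}

\begin{proof}
Consider the functions $\Phi$ with $\Phi(0)=\Phi_0$ and $N_4(T_0)\le\|(\Phi_1,\na\Phi_0)\|_{H^4}+1$. They form a complete metric space for the distance $d=\|\pa(\Phi^1-\Phi^2)\|_{L^\infty_tL^2_x}$. Given $\Phi$, define $f$ and $\mu$ by Proposition \ref{P1}. Let $\tilde\Phi$ solve $\Box\tilde\Phi=-(\mu-\bar\mu)$ with data $(\Phi_0,\Phi_1)$. By \eqref{lin2}, $\tilde\Phi\in C_tH^5\cap C_t^1H^4$, and $\tilde\Phi$ belongs to the same set if $T_0$ is small.

For two fields we have
\[
\CT^1(f^1-f^2)=(v^2-v^1)\cdot\na f^2+(\si^1\na\phi^1-\si^2\na\phi^2)\cdot\na_pF^2+\na_p\cdot\big((a^1-a^2)\na_pF^2\big),
\]
where the superscripts are labels. By \eqref{lin1} and Lemma \ref{Lhom}, $w\na_{x,p}F^2$ and $w\sqrt\si\,\Om F^2$ are bounded in $L^2_tL^2_pL^\infty_x$. Lemmas \ref{Llin}(b) and \ref{Lcalc}(b) then give $\|w(f^1-f^2)\|\le Cd$. So $\|\mu^1-\mu^2\|_{L^2}\le Cd$, and $\Phi\mapsto\tilde\Phi$ is a contraction for small $T_0$. The same estimate gives uniqueness. Nothing changes if the initial time is shifted within a bounded set.

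If the data vanish for $|x|\ge R$ and $\Phi$ vanishes for $|x|\ge R+t$, then so does $\CR$. By Lemma \ref{Llin}(a), so does $f$, and hence $\tilde\Phi$. The fixed point inherits this property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $[0,T)$ be the maximal interval of existence. Suppose that $|\Phi|\le B+\eps t$ on some $[0,T')\subset[0,T)$. Proposition \ref{P3} then gives \eqref{H1}, and \eqref{lin2} implies
\[
N_4(t)\le C\sqrt{\CE_0}+C\int_0^t(1+s)e^{-2bs}\big(\sqrt{\CE_0}+N_4(s)\big)ds.
\]
Thus $N_4\le C\sqrt{\CE_0}$. By \eqref{lin1}, the estimate \eqref{main} holds on $[0,T')$ with a constant $C(K,B)$. It remains to find $B$.

The fundamental solution of $\Box$ is nonnegative, and a free wave $u$ with data in $H^2\times H^1$ obeys $|u|\le C\|\pa u(t_1)\|_{H^1}$ for any $t_1$. Since $\mu,\bar\mu\ge0$, for $t_1\le t<T$ we get
\begin{equation}\label{Kir}
-CN_1(t_1)-t\int_{t_1}^t\|\mu\|_{L^\infty}ds\le\Phi(t,x)\le CN_1(t_1)+t\int_{t_1}^t\bar\mu\,ds.
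\end{equation}

First let $T'\le T$ be finite, and take $t_1=0$. The upper bound in \eqref{Kir} shows that Proposition \ref{P2} applies on $[0,T')$, with constants depending on $K$ and $T'$. So $\mu\le C(K,T')$, and the lower bound gives $|\Phi|\le C(K,T')$. Hence $\CE\le C(K,T')$ on $[0,T')$. By Theorem \ref{loc}, $T=\infty$, and $N_1(t_1)\le C(K,t_1)$ for every $t_1$.

Now choose $t_1$ with $\int_{t_1}^\infty\bar\mu\,ds\le\eps$. The upper bound gives $\Phi\le C_K+\eps t$ for all $t$, so $m\le C_Ke^{-bt/2}$. Proposition \ref{P2} on $[0,\infty)$ gives $\mu\le C_Ke^{-bt}$. Choose a new $t_1=t_1(K)$ with $\int_{t_1}^\infty\|\mu\|_{L^\infty}ds\le\eps$. The lower bound gives $\Phi\ge-C_K-\eps t$. Therefore $B$ can be chosen to depend only on $K$, and \eqref{main} follows.
\end{proof}

\section{Long time behavior}\label{S3}

\begin{proof}[Proof of Theorem \ref{thm2}]
Constants may now depend on $K$. From Section \ref{S2} we know that $m\sim\bar m$, $\int_0^\infty\theta^4dt\le C$, $\|\Phi\|_{H^5}\le C(1+t)\sqrt{\CE_0}$ and $\|\Box\Phi\|_{H^4}\le C(1+t)e^{-2bt}\sqrt{\CE_0}$.

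\step{Step 1. The field.}
The function
\[
\Phi_+(t)=\Phi(t)+\int_t^\infty\frac{\sin((t-\tau)|\na|)}{|\na|}\Box\Phi(\tau)\,d\tau
\]
is a free wave and satisfies \eqref{sc1}. For a free wave $u$ with data in $H^5\times H^4$,
\[
\|u(t)\|_{W^{3,\infty}}+\|\pa_tu(t)\|_{W^{2,\infty}}\le C\|\pa u(0)\|_{H^4}.
\]
The left side tends to zero for data in $C_c^\infty$, and hence for all such data. This proves the part of (ii) concerning the field.

\step{Step 2. A better bound on $\na_pf$.}
Let $W_*=EW/(1+E)$. This is an increasing function of $E$ with $EW_*'\le CW_*$. Hence $\CH\log W_*\le C(\pa_t\phi)_+\le C(\bar m+\theta^4)$. The entries of $a$ belong to $m^2E\,\CS$, so
\[
|[\CT,\pa_{p_i}]f|\le CE^{-1}(|\na f|+m|\na_pf|)+Cm^2|\na_p^2f|.
\]
By \eqref{main}, $\|W_*[\CT,\pa_{p_i}]f\|\le C\sqrt{\CE_0}$. Lemmas \ref{Llin}(b) and \ref{LR} show that $y=\|W_*\na_pf\|^2$ satisfies
\[
y'\le C(\bar m^{1/4}+\theta^4)y+C\big(\bar m^{-1/4}+(1+t)^2\bar m^{-2}\lambda^2\big)\CE_0.
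\]
Recall that $\bar m^{-1/2}\lambda^2$ is integrable. With $\varrho=\min(|p|,1)$, we conclude that
\begin{equation}\label{dp}
\|\varrho^{1/2}f\|+\|\varrho^{1/2}\na f\|\le C\sqrt{\CE_0},\qquad\|\varrho^{3/2}\na_pf\|\le C(1+t)\bar m^{-3/4}\sqrt{\CE_0}.
\end{equation}

\step{Step 3. Convergence of the profile.}
Put $f^\sharp(t,x,p)=f(t,x+t\hat p,p)$ and $w_*=|p|^2\jp^{-3}$. For $t\le\tau\le t'\le t+1$ let
\[
\varphi_\tau(x,p)=w_*^2\big(f(t',x+(t'-\tau)\hat p,p)-f(t,x+(t-\tau)\hat p,p)\big).
\]
Then
\[
\|w_*(f^\sharp(t')-f^\sharp(t))\|^2=\int_t^{t'}\big\langle(\hat p-v)\cdot\na f+\si\na\phi\cdot\na_pf+Lf+\CR,\ \varphi_\tau\big\rangle\,d\tau.
\]
We have $\jp w_*^2\le C\varrho^4$ and $|\na_p\hat p|+|\na_p\log w_*|\le C/\varrho$. So \eqref{dp} gives
\[
\|\varrho^{-5/2}\varphi_\tau\|\le C\sqrt{\CE_0},\qquad\|\jp\varrho^{-3/2}\na_p\varphi_\tau\|\le C(1+t)\bar m^{-3/4}\sqrt{\CE_0}.
\]
Moreover $|\hat p-v|\le m^2\varrho^{-2}$, $\si\le m^2\varrho^{-1}$ and $|a|\le Cm^2\jp$. After an integration by parts in the third term, the first three terms are at most $C(1+t)^2\bar m^{1/2}\CE_0$. By Lemma \ref{LR} the fourth is at most $C(1+t)\lambda(\tau)\CE_0$, and $\int_t^{t+1}\lambda\,d\tau\le C\bar m^{1/4}$. Therefore
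\[
\|w_*(f^\sharp(t')-f^\sharp(t))\|\le C(1+t)e^{-bt/8}\sqrt{\CE_0}.
\]

Neither $\CE_0$ nor the solution depends on $\de_1$, so we may assume $\de_1<\gamma$. By \eqref{main}, the norm of $(|p|^{\de_1}+|p|^{\de_2})f^\sharp$ in $L^2_pH^4_x$ is at most $C\sqrt{\CE_0}$. Let $\xi$ be the Fourier variable of $x$. For small $\vartheta>0$,
\[
|p|^\gamma\langle\xi\rangle^s\le Cw_*^\vartheta\big((|p|^{\de_1}+|p|^{\de_2})\langle\xi\rangle^4\big)^{1-\vartheta}.
\]
H\"older's inequality and summation over unit time intervals give $f_+$ and \eqref{sc2}.

\step{Step 4. Dispersion.}
For any $h$,
\[
\sup_x\|h(x-t\hat p,p)\|_{L^2_p}\le C\|h\|_{L^2_pH^2_x}.
\]
For $h\in C_c^\infty$ the left side tends to zero, since $\hat p$ is confined to a set of area $O(t^{-2})$. By density it tends to zero for $h=|p|^\gamma f_+$. With \eqref{sc2} for $s=2$, we get $\sup_x\||p|^\gamma f(t,x,\cdot)\|_{L^2_p}\to0$. As $f$ is uniformly bounded, $|p|^\gamma$ can be replaced by $\jp^\gamma$. Lemma \ref{Lhom} completes the proof of (ii).

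\step{Step 5. Nontriviality of $f_+$.}
Under the assumptions of (iii), $(f,\Phi)$ vanishes for $|x|\ge R+t$, for some $R\ge1$. Apply \eqref{mom} with $\varphi=\zeta_n$ to $F$ and to $\bar F$, and subtract. Since $|\CH\zeta_n|+|L\zeta_n|\le C\si\mathbf 1_{|p|\ge n}$,
\[
\Big|\frac d{dt}\int\zeta_nf\,dxdp\Big|\le C(R+t)^3e^{-2bt}\sup_x\int_{|p|\ge n}\frac{F+\bar F}{|p|}\,dp\le C(R+t)^3e^{-2bt}n^{\frac12-\de_2}.
\]
Fix $n$ so large that $|\int\zeta_nf(t)|\ge\frac12|\int f_0|$ for all $t$. If $f_+=0$, then \eqref{sc2} gives
\[
\Big|\int\zeta_nf(t)\,dxdp\Big|\le C_n(R+t)^{3/2}\||p|^{1/2}f(t)\|\to0,
\]
a contradiction. Finally, $\|f(t)\|_{L^q}=\|f^\sharp(t)\|_{L^q}$, so $\liminf\|f(t)\|_{L^q}\ge\|f_+\|_{L^q}>0$ by Fatou's lemma.
\end{proof}

\section{Appendix}
Let $\CS$ be the algebra of polynomials in $v$, $m/E$ and $\chi=m^{1-\eta}/(m^{1-\eta}+E)$, regarded as functions of $(\phi,p)$. Its elements are bounded.

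\begin{lemma}\label{Lcalc}
{\rm(a)} If $\varpi$ is a product of real powers of $m$ and $E$, then $\varpi\CS$ is invariant under $\pa_\phi$, $E\pa_{p_i}$ and $\Om_l$. We have $\Om_0v=-\pa_\phi v=\frac{m^2}{E^2}v$ and $[\pa_\phi,\Om_i]=[\Om_i,\Om_0]=\Om_i$ for $i=1,2,3$. The other pairs among $\pa_\phi,\Om_0,\dots,\Om_3$ commute.

{\rm(b)} $|(m^{|\be|}\pa_p^\be\pa_\phi^ja)\na_pg\cdot\na_ph|\le C_{j,\be}\,\si|\Om g||\Om h|$.

{\rm(c)} We have $L\Gamma(g)=\Gamma'(g)Lg+\si\Gamma''(g)|\Om g|^2$ and
\[
L=\si\big((m^2\de_{ij}+p_ip_j)\pa_{p_i}\pa_{p_j}+3p\cdot\na_p\big)=\si\Big(\sum_{l=0}^3\Om_l^2+2\Om_0\Big).
\]
Moreover $LE=3m^2$ and $|\Om E|=|p|$. For $|\om|=1$ and $\ell=E+p\cdot\om$, we have $L\ell=3\si\ell$ and $|\Om\ell|=\ell$.

{\rm(d)} If $j,k\ge1$, $s>0$ and $j-1\le s\le k$, then $\|P_j\|_{L^{2k/s}}\le C(1+\|\pa\Phi\|_{L^\infty})^j\|\pa\Phi\|_{H^k}^{s/k}$.
\end{lemma}

\begin{proof}
Part (a) follows from $\pa_\phi\log E=m^2/E^2$, $\na_pE=v$, $E\na_pv=\mathbf I-v\otimes v$ and $d\chi=\chi(1-\chi)\,d\log(m^{1-\eta}/E)$. For (b), apply Leibniz's rule to $a\xi\cdot\xi'=\si(m^2\xi\cdot\xi'+(p\cdot\xi)(p\cdot\xi'))$, using (a) and $m\pa_{p_i}(p\cdot\xi)=m\xi_i$. Part (c) is a computation based on $\sum_i\pa_{p_i}a_{ij}=3\si p_j$. In particular,
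\[
|\Om\ell|^2=m^2|v+\om|^2+(\ell-\si)^2,\qquad m^2|v+\om|^2=2\si\ell-\si^2.
\]
For (d), the Gagliardo-Nirenberg inequality and interpolation with $L^2$ give
\[
\|\na^iu\|_{L^{2k/s'}}\le C\|u\|_{L^\infty}^{1-s'/k}\|u\|_{H^k}^{s'/k}\qquad(i\le s'\le k).
\]
Put the factors $\pa_t\phi$ of $P_j$ in $L^\infty$. At least one factor $\na^{i_l}\pa\Phi$ remains, and $\sum i_l\le j-1\le s$. Choose $s_l\ge i_l$ with $\sum s_l=s$, and apply H\"older's inequality.
\end{proof}

\begin{lemma}\label{Llin}
Let $\phi$ be bounded and Lipschitz on $[0,T]\times\R^3$.

{\rm(a)} Suppose that $\CT u\le0$ on a truncated cone $\{|y-x|\le R-s,\ s_1\le s\le s_2\}\times\R^3_p$. Assume that $u$, $\pa u$, $\na_pu$ and $\na_p^2u$ are locally square integrable there, and that $u_+$ is square integrable. Then $\int_{|y-x|\le R-s}\int u_+^2\,dpdy$ is nonincreasing in $s$.

{\rm(b)} Let $\varpi>0$ be a locally Lipschitz weight with $|\Om\varpi|\le C\varpi$ and $\CH\log\varpi$ bounded. Then
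\[
\frac d{dt}\|\varpi g\|^2+\|\sqrt\si\,\varpi\Om g\|^2\le\int(2\CH\log\varpi+C\si)\varpi^2g^2\,dxdp+2\langle\varpi^2g,\CT g\rangle.
\]
This holds whenever $\varpi g$, $\varpi\na g$ and $\sqrt\si\,\varpi\Om g$ belong to $L^2_{t,x,p}$, and $\CT g=h+\sum_l\Om_l(\sqrt\si\,h_l)$ with $\varpi h,\varpi h_l\in L^2_{t,x,p}$.

{\rm(c)} If all $x$-derivatives of $\phi$ are bounded, the problem $\CT g=h$, $g(0)=g_0$ is solvable in the class of functions that are Schwartz in $(x,p)$, uniformly in $t$. The same holds for $\pa_t-\bar L$ in the variable $p$.
\end{lemma}

\begin{proof}
The vector field $(v,-\si\na\phi)=(\na_pE,-\na_xE)$ is divergence free, and $|v|<1$. In (a) we have $\CT(u_+^2)\le0$. Integrate this against $\zeta_n(p)$ over the cone, and let $n\to\infty$, using $|\CH\zeta_n|+|L\zeta_n|\le C/n$. For (b), multiply $\CT g$ by $2\varpi^2g$, integrate by parts, and use
\[
4\si\varpi|\Om\varpi||g||\Om g|\le\si\varpi^2|\Om g|^2+C\si\varpi^2g^2.
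\]
For (c), write $\CT=\pa_t-\sum_l(\sqrt\si\,\Om_l)^2-V$. The vector fields $\sqrt\si\,\Om_l$ and $V$ grow at most linearly, and all their $(x,p)$-derivatives are bounded. By \cite[Chapter 4]{K}, they generate a smooth stochastic flow $\Xi$, whose derivatives have bounded moments of all orders, and $\mathbb E\langle\Xi(z)\rangle^N\le C_N\langle z\rangle^N$ for every real $N$. The Feynman-Kac formula therefore gives a Schwartz solution.
\end{proof}

\begin{lemma}\label{Lhom}
Under \eqref{bg}, problem \eqref{hom} has a global solution with $0\le\bar F\le\|\bar F_{in}\|_{L^\infty}$. There are $b>0$ and $\bar F_\infty$ such that
\[
\bar m\sim e^{-bt},\qquad|\bar\phi'+b|+\bar\mu\le C\bar m^2,\qquad\|w(\bar F-\bar F_\infty)\|_{L^2_p}\le C\bar m,\qquad\sum_{|\be|\le4}\|w\pa^{0,\be}\bar F\|_{L^2_p}\le C.
\]
Moreover,
\[
\lambda(t)^2:=\bar m^{-5/4}\sum_{|\be|\le4}\|\sqrt{\bar\si}\,w\bar\Om\pa^{0,\be}\bar F\|_{L^2_p}^2\qquad\text{satisfies}\qquad\int_0^\infty\bar m^{-1/2}\lambda^2dt<\infty.
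\]
\end{lemma}

\begin{proof}
For given $\bar\phi$, the estimates for $\bar F$ below are linear. We derive them for Schwartz data and extend them by density. Put $y_\be=\|w\pa^{0,\be}\bar F\|_{L^2_p}^2$ and $d_\be=\|\sqrt{\bar\si}\,w\bar\Om\pa^{0,\be}\bar F\|_{L^2_p}^2$. Integration by parts and Lemma \ref{Lcalc}(b) give
\begin{equation}\label{ybe}
y_\be'+\frac12d_\be\le(2|\be|\bar\phi'+C\bar m)y_\be+C\sum_{\be'<\be}d_{\be'},
\end{equation}
where $C$ depends on an upper bound for $\bar m$. In the same way, on bounded time intervals $w\bar F\in L^\infty_tL^2_p$ is a locally Lipschitz function of $\bar\phi\in L^\infty_t$. Hence so is $\bar\mu$, and Picard iteration gives a unique local solution. It is global, because $\bar\phi\le\phi_{in}+t\psi_{in}$ and $0\le\bar\mu\le C\bar m^2y_0^{1/2}$.

To see that $\bar\phi'$ becomes negative we follow \cite[Lemma 2.1]{ACP}. Suppose that $\bar\phi'\ge0$ for all $t$. Then $\int_0^\infty\bar\mu\,dt\le\psi_{in}$ and $\int_0^\infty\bar m^2dt=\infty$. Let $g$ solve $\pa_tg=\bar Lg$ with nonzero data in $C_c^\infty$ between $0$ and $\bar F_{in}$. Then $0\le g\le\bar F$, the mass $M=\int g\,dp$ is constant, and
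\[
\frac d{dt}\int\bar Eg\,dp\le\psi_{in}\bar\mu+3M\bar m^2.
\]
By the Cauchy-Schwarz inequality,
\[
\bar\mu\ge\frac{\bar m^2M^2}{\int\bar Eg\,dp}\ge\frac{c\,\bar m^2}{1+\int_0^t\bar m^2ds}.
\]
The right side is not integrable, a contradiction. So $\bar\phi'(t_*)<0$ for some $t_*$, and $\bar m$ decays exponentially by concavity of $\bar\phi$. Then $y_0$ is bounded and $\bar\mu\le C\bar m^2$. With $b=-\bar\phi'(\infty)$ we have $\bar\phi'+b=\int_t^\infty\bar\mu\,ds$. This gives the assertions on $\bar\phi$.

The eigenvalues of $a$ are $m^2E$ on $\R p$ and $m^4/E$ on $p^\perp$. Hence $\pa_\phi a\ge2a$. For $t\ge t_*$,
\begin{align*}
d_0'&=\bar\phi'\int w^2\pa_\phi\bar a\na_p\bar F\cdot\na_p\bar F\,dp-2\int w^2(\bar L\bar F)^2dp-4\int w\,(\bar a\na_pw\cdot\na_p\bar F)\,\bar L\bar F\,dp\\
&\le(2\bar\phi'+C\bar m)d_0-\|w\pa_t\bar F\|_{L^2_p}^2.
\end{align*}
By \eqref{ybe}, $d_0\le C$ at some time in $[t_*,t_*+1]$. It follows that
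\[
d_0(t)+\int_t^{t+1}\|w\pa_t\bar F\|_{L^2_p}^2ds\le C\bar m(t)^2\qquad(t\ge t_*+1).
\]
This gives the convergence of $\bar F$, and also $\int_0^\infty\bar m^{-7/4}d_0\,dt<\infty$. For $\be\ne0$, multiply \eqref{ybe} by $\bar m^{-7/4}$. Since $2|\be|>\frac74$, induction on $|\be|$ bounds $\bar m^{-7/4}y_\be$ and $\int_0^\infty\bar m^{-7/4}d_\be\,dt$.
\end{proof}

\begin{lemma}\label{LR}
Let $|\al|+|\be|\le4$. There is an absolute constant $C_0$ such that, at each $(t,x)$ and for every $\varphi(p)$,
\[
\Big|\int\varphi\,\pa^{\al,\be}\CR\,dp\Big|\le Ce^{C_0|\Phi|}\lambda(t)\Big(|\Phi|+\sum_{j=1}^{|\al|+1}|P_j|\Big)\big\|w^{-1}\big(\bar m^{1/8}|\varphi|+\sqrt\si\,|\Om\varphi|\big)\big\|_{L^2_p}.
\]
\end{lemma}

\begin{proof}
As the field varies between $\bar\phi$ and $\phi$, the quantities $m$, $E$, $\si$ and $|\Om g|$ change by a factor of at most $e^{3|\Phi|}$. By Lemma \ref{Lcalc}(a),
\[
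|\pa^{\al,\be}(\si\na\phi\cdot\na_p\bar F)|\le Ce^{C_0|\Phi|}|P_{|\al|+1}|\frac{\bar m}{\bar E}\sum_{\be'\le\be}|\bar\Om\pa^{0,\be'}\bar F|,\qquad\frac{\bar m}{\bar E}\le\bar m^{1/8}\,\bar m^{-5/8}\sqrt{\bar\si}.
\]
In the second term of $\CR$ we integrate by parts once and use Lemma \ref{Lcalc}(b). If $\al=0$, we first write $a-\bar a=\Phi\int_0^1\pa_\phi a(\bar\phi+\tau\Phi)\,d\tau$. The resulting integrand is at most
\[
Ce^{C_0|\Phi|}\Big(|\Phi|+\sum_{j=1}^{|\al|}|P_j|\Big)\sqrt\si\,|\Om\varphi|\sum_{\be'\le\be}\sqrt{\bar\si}\,|\bar\Om\pa^{0,\be'}\bar F|.
\]
The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} J. A. Alc\'antara F\'elix and S. Calogero, On a relativistic Fokker-Planck equation in kinetic theory, \emph{Kinet. Relat. Models} 4 (2011), 401--426.

\bibitem{ACP} J. A. Alc\'antara F\'elix, S. Calogero and S. Pankavich, Spatially homogeneous solutions of the Vlasov-Nordstr\"om-Fokker-Planck system, \emph{J. Differential Equations} 257 (2014), 3700--3729.

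\bibitem{C} S. Calogero, Global classical solutions to the 3D Nordstr\"om-Vlasov system, \emph{Comm. Math. Phys.} 266 (2006), 343--353.

\bibitem{CR} S. Calogero and G. Rein, On classical solutions of the Nordstr\"om-Vlasov system, \emph{Comm. Partial Differential Equations} 28 (2003), 1863--1885.

\bibitem{CLY} S. Chang, S. Liu and T. Yang, The spatially inhomogeneous Vlasov-Nordstr\"om-Fokker-Planck system in the intrinsic weak diffusion regime, arXiv:2409.04966.

\bibitem{DLY} R. Duan, S. Liu and T. Yang, Global classical solutions for the Vlasov-Nordstr\"om-Fokker-Planck system, \emph{SIAM J. Math. Anal.} 53 (2021).

\bibitem{FJS} D. Fajman, J. Joudioux and J. Smulevici, Sharp asymptotics for small data solutions of the Vlasov-Nordstr\"om system in three dimensions, arXiv:1704.05353.

\bibitem{GS} R. Glassey and W. Strauss, Singularity formation in a collisionless plasma could occur only at high velocities, \emph{Arch. Rational Mech. Anal.} 92 (1986), 59--90.

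\bibitem{K} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{P} C. Pallard, On the boundedness of the momentum support of solutions to the relativistic Vlasov-Maxwell system, \emph{Indiana Univ. Math. J.} 54 (2005), 1395--1409.

\bibitem{S} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977), 705--714.

\bibitem{Wang} X. Wang, Propagation of regularity and long time behavior of 3D massive relativistic transport equation I: Vlasov-Nordstr\"om system, \emph{Comm. Math. Phys.} 382 (2021), 1843--1934.
\end{thebibliography}

\end{document}
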